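\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\oG}{\overline G}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pa}{\partial}
\newcommand{\LA}{L_{A_2}(-\tfrac32\Lambda_0)}

\begin{document}

\title[The simple $N=4$ algebra of central charge $-9$]{A short proof of the realization of the simple $N=4$ superconformal algebra of central charge $-9$ and of the affine vertex algebra $L_{A_2}(-\frac32\Lambda_0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vertex superalgebras, $N=4$ superconformal algebra, free-field realization, Sugawara construction, affine Lie algebras}

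\begin{abstract}
We give a short proof of Adamovi\'c's theorem that the simple $N=4$ superconformal vertex algebra of central charge $-9$ is a subalgebra of the $\beta\gamma bc$ system, equal both to its maximal $sl_2$--integrable submodule and to the kernel of a screening operator. We apply the Sugawara formula to a highest weight vector $v$ and to $G^+(-\frac12)v$. This comparison determines all submodules of the $\beta\gamma bc$ system, and the three assertions follow at once. We also recover the classification of irreducible modules in the category $\mathcal O$ and the realization of $L_{A_2}(-\frac32\Lambda_0)$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of \cite{A}. Let $W=M\otimes F$ be the $\beta\gamma bc$ system. D.~Adamovi\'c found eight fields in $W$ which satisfy the relations of the $N=4$ superconformal algebra with central charge $-9$. He proved \cite[Theorem 6.1, Corollary 6.2]{A} that the subalgebra $V$ generated by them is simple, and that
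\begin{equation}\label{main}
L^{N=4}_{-9}\;\cong\;V\;=\;W^{int}\;=\;\Ker_W\tQ .
\end{equation}
Here $W^{int}$ is the maximal $sl_2$--integrable submodule of $W$ and $\tQ$ is a screening operator.

The proof in \cite{A} starts from a relation of conformal weight three, computed in a lattice vertex algebra. This relation is projected to Zhu's algebra, where it restricts the lowest components of modules. The theorem was extended to the algebras $\mathcal V^{(p)}$ in \cite{ACGY}, using the structure of the doublet algebras and inverse quantum Hamiltonian reduction. Inverse reduction is also used in \cite{FRR} to recover results of \cite{A}. A geometric construction of $V$ is given in \cite{AKM}, where it is related to the earlier twisted chiral de Rham algebras on $\mathbb P^1$ of \cite{GMS}. Generalizations of the realization were proposed in \cite{BMR}.

We shall need neither the relation of weight three, nor Zhu's algebra, nor any reduction or decomposition theorem. The Virasoro vector of $V$ is the Sugawara vector of $\widehat{sl_2}$. So a highest weight vector $v$ of $sl_2$--weight $m$ has conformal weight $m(m+2)/2$. The same formula applies to $G^+(-\frac12)v$. If that vector is nonzero we get $m=-1$, and if it is zero, one anticommutator gives $m(m+1)=0$ (Lemma \ref{key}). The only vectors of $W$ with the resulting weights are the multiples of $\vac$ and of the fermion $c$. It follows that the only $V$--submodules of $W$ are $0$, $V$ and $W$ (Theorem \ref{submodules}). This one statement gives all of (\ref{main}).

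The argument occupies Section \ref{simplicity}. Section \ref{realization} checks the operator product expansions of the generators, so that no result of \cite{A} is assumed. In Section \ref{A2} we deduce the realization of $\LA$ and the irreducibility of the modules $\mathcal L_s(U)$ \cite[Theorems 10.1, 10.2]{A}. We do not revisit the relaxed and logarithmic modules or the parafermion algebra studied in \cite{A}.

The statements and the formulas for the generators are due to Adamovi\'c, and so is the strategy of examining lowest components. Testing affine primary vectors against their Sugawara weights is a standard method for conformal embeddings (cf.\ \cite{AKMPP}, \cite[Lemma 2.2]{AMP}). The anticommutator is the one familiar from chiral primary fields \cite{LVW}. Our contribution is the observation that these two tools, applied to a single vector, prove the whole theorem. Section \ref{A2} is a version of the Kazama--Suzuki argument of \cite{FST}, \cite{A07}.

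\section{Preliminaries}

We write $Y(a,z)=a(z)=\sum_n a_{(n)}z^{-n-1}$ and $[a_\lambda a']=\sum_{n\ge0}\frac{\lambda^n}{n!}a_{(n)}a'$, and denote the translation operator by $\pa$. In operator product expansions we put $t=z-w$, and all products on the right hand side are normally ordered. Wick's theorem and lattice vertex algebras are used as in \cite{K}.

The vertex superalgebra $W=M\otimes F$ is generated by even fields $\beta,\gamma$ and odd fields $b,c$, with
\[
\beta(z)\gamma(w)\sim 1/t,\qquad b(z)c(w)\sim 1/t .
\]
(In \cite{A} they are called $a,a^*,\Psi,\Psi^*$.) As a vector space, $W$ is the supercommutative polynomial algebra in $\pa^n\beta,\pa^n\gamma,\pa^nb,\pa^nc$, $n\ge 0$. Juxtaposition will always mean the product in this algebra. The operator $\beta_{(-1)}$ is multiplication by $\beta$, and
\begin{equation}\label{derivatives}
\beta_{(n)}=n!\,\frac{\pa}{\pa(\pa^n\gamma)},\qquad
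b_{(n)}=n!\,\frac{\pa}{\pa(\pa^nc)}\qquad(n\ge0).
\end{equation}

Recall Wakimoto's theorem (\cite{Wa}, \cite[Chapter 11]{FB}). If a field $\delta$ commutes with $\beta,\gamma$ and $\delta(z)\delta(w)\sim 2(k+2)/t^2$, then $\beta$, $-2\beta\gamma+\delta$ and $-\beta\gamma^2+\gamma\delta+k\pa\gamma$ satisfy the relations of the currents $e,h,f$ of $\widehat{sl_2}$ at level $k$. We take $\delta=bc$ and $k=-\frac32$, so that
\begin{equation}\label{currents}
e=\beta,\qquad h=-2\beta\gamma+bc,\qquad f=-\beta\gamma^2+\gamma bc-\tfrac32\pa\gamma .
\end{equation}
For a current $x$ we write $x(n)=x_{(n)}$. The Sugawara vector
\begin{equation}\label{sugawara}
\omega=e(-1)f+f(-1)e+\tfrac12h(-1)h,\qquad Y(\omega,z)=\textstyle\sum_n L(n)z^{-n-2},
\end{equation}
has central charge $3k/(k+2)=-9$. Call a vector $v$ of a module \emph{affine primary} if $x(n)v=0$ for $x\in sl_2$ and $n>0$. For such a vector $L(n)v=0$ for $n>0$, and $L(0)$ acts on $v$ as the Casimir element $ef+fe+\frac12h^2$. Hence
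\begin{equation}\label{casimir}
v\ \text{affine primary},\ \ e(0)v=0,\ \ h(0)v=mv
\quad\Longrightarrow\quad L(0)v=\tfrac{m(m+2)}2\,v .
\end{equation}

The universal $N=4$ superconformal vertex algebra $V^{N=4}_{-9}$ (cf.\ \cite{K}) is freely generated by a Virasoro vector $L$ of central charge $-9$, primary $\widehat{sl_2}$--currents $e,h,f$ of level $-\frac32$, and odd primary fields $G^\pm,\oG^\pm$ of conformal weight $\frac32$. The other nonzero brackets are
\begin{equation}\label{JG}
\begin{aligned}
{}[h_\lambda G^\pm]&=\pm G^\pm, & [e_\lambda G^-]&=G^+, & [f_\lambda G^+]&=G^-,\\
[h_\lambda \oG^\pm]&=\pm \oG^\pm, & [e_\lambda \oG^-]&=-\oG^+, & [f_\lambda \oG^+]&=-\oG^-,
\end{aligned}
\end{equation}
\begin{equation}\label{GG}
\begin{gathered}
{}[G^+{}_\lambda\oG^+]=(\pa+2\lambda)e,\qquad [G^-{}_\lambda\oG^-]=(\pa+2\lambda)f,\\
[G^\pm{}_\lambda\oG^\mp]=L\pm\tfrac12(\pa+2\lambda)h-\tfrac32\lambda^2 .
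\end{gathered}
\end{equation}
Its unique simple quotient is denoted by $L^{N=4}_{-9}$. For an odd generator $G$ we write $G(r)=G_{(r+1/2)}$.

\section{The $N=4$ superconformal algebra inside the $\beta\gamma bc$ system}
\label{realization}

This section consists of applications of Wick's theorem.

\begin{lemma}\label{weights}
We have $\omega=\beta\pa\gamma-\frac12(\pa b)c-\frac32b\pa c$. The joint eigenspaces of $(L(0),h(0))$ in $W$ with eigenvalues $(0,0)$ and $(-\frac12,-1)$ are $\C\vac$ and $\C c$, respectively.
\end{lemma}

\begin{proof}
By (\ref{sugawara}), $\omega=2\beta f-\pa h+\frac12h(-1)h$. The formula for $\omega$ follows from
\[
h(-1)h=h^2+4(\beta\pa\gamma-\gamma\pa\beta)+(\pa b)c-b\pa c,\qquad
2\beta f+\tfrac12h^2=-3\beta\pa\gamma .
\]
Thus $\omega$ is a standard conformal vector of $W$, with $L(-1)=\pa$. Monomials are eigenvectors for $L(0)$, $h(0)$ and $\delta(0)$, and the generators have eigenvalues
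\[
\begin{array}{c|rrrr}
 &\beta&\gamma&b&c\\ \hline
L(0)&1&0&3/2&-1/2\\
h(0)&2&-2&1&-1\\
\delta(0)&0&0&1&-1
\end{array}
\]
The monomials of conformal weight at most $0$ are $\gamma^nc$, of weight $-\frac12$, and $\gamma^n$, $\gamma^nc\pa c$, of weight $0$. Their $h(0)$--eigenvalues are $-2n-1$, $-2n$ and $-2n-2$.
\end{proof}

Define
\begin{equation}\label{odd}
\begin{aligned}
G^+&=b, & \oG^+&=2\beta\pa c+(\pa\beta)c,\\
G^-&=\gamma b, & \oG^-&=-\gamma\oG^++bc\pa c-\tfrac32\pa^2c .
\end{aligned}
\end{equation}
The computation below shows that $G^-=f(0)G^+$ and $\oG^-=-f(0)\oG^+$. So these are the vectors $\tau^\pm,\overline\tau^\pm$ of \cite{A}.

\begin{proposition}\label{relations}
The vectors (\ref{currents}), (\ref{odd}) and $L=\omega$ satisfy the relations of $V^{N=4}_{-9}$. Moreover, for all choices of signs $\epsilon,\epsilon'$,
\begin{equation}\label{regular}
G^{\epsilon}_{(n)}G^{\epsilon'}=\oG^{\epsilon}_{(n)}\oG^{\epsilon'}=0\qquad(n\ge-1).
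\end{equation}
\end{proposition}

\begin{proof}
We begin with (\ref{JG}). The brackets of the currents with $G^\pm$ involve only single contractions and are immediate. We also have $e(z)\oG^+(w)\sim0$ and $h(z)\oG^+(w)\sim\oG^+(w)/t$, since the two double poles $\pm2\beta c/t^2$ cancel. Next,
\begin{align*}
f(z)\oG^+(w)\sim{}&-h(z)\Big(\frac{2\pa c(w)}{t}+\frac{c(w)}{t^2}\Big)
-(\gamma c)(z)\Big(\frac{2\beta(w)}{t^2}+\frac{\pa\beta(w)}t\Big)\\
&-\frac{3\pa c(w)}{t^2}+\frac{3c(z)-3c(w)}{t^3}\ \sim\ -\frac{\oG^-(w)}t .
\end{align*}
So $\oG^+$ is affine primary of highest weight $1$, and $\oG^-=-f(0)\oG^+$. By $sl_2$--theory, the affine primary vector $u=f(0)\oG^-$ is killed by $e(0)$. By (\ref{derivatives}), $u$ then involves neither $\gamma$ nor its derivatives. On such monomials the eigenvalue of $h(0)$ is at least that of $\delta(0)$. But $h(0)u=-3u$ and $\delta(0)u=-u$, so $u=0$. This proves (\ref{JG}). Being affine primary, the four odd vectors are Virasoro primary, of weight $\frac32$.

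The brackets with $G^+=b$ are read off from (\ref{derivatives}):
\[
[G^+{}_\lambda\oG^+]=\pa\beta+2\lambda\beta,\qquad
[G^+{}_\lambda\oG^-]=-\gamma\pa\beta-b\pa c+\lambda h-\tfrac32\lambda^2 .
\]
By Lemma \ref{weights}, $-\gamma\pa\beta-b\pa c=\omega+\frac12\pa h$. This gives two of the relations (\ref{GG}). Applying the derivation $f(0)$ gives the other two.

For the pairs $(G^\epsilon,G^{\epsilon'})$ and $(\oG^+,\oG^+)$ there are no contractions and the product in the polynomial algebra is zero. So (\ref{regular}) holds for them. The field $\oG^+(z)\oG^-(w)$ is the sum of its normally ordered part and
\[
\Big(\frac{c(z)}{t^2}-\frac{2\pa c(z)}t\Big)\oG^+(w)
+\Big(\frac{\pa\beta(z)}t-\frac{2\beta(z)}{t^2}\Big)(c\pa c)(w).
\]
The total coefficients of $t^{-2}$, $t^{-1}$ and $t^0$ are
\[
c\,\oG^+-2\beta c\pa c,\qquad -(\pa c)\oG^+-(\pa\beta)c\pa c,\qquad
\oG^+\oG^--\tfrac32(\pa^2c)\oG^+,
\]
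and all three vanish by (\ref{odd}). The remaining two cases of (\ref{regular}) follow by applying $f(0)$.
\end{proof}

Let $V\subset W$ be the subalgebra generated by (\ref{currents}) and (\ref{odd}). It is a quotient of $V^{N=4}_{-9}$, so its conformal weights are non-negative and its weight spaces are finite-dimensional. In particular $c\notin V$. By (\ref{GG}), the four odd vectors already generate $V$.

We now recall the screening operator. Let $\langle\xi,\xi\rangle=1=-\langle\eta,\eta\rangle$ and $\langle\xi,\eta\rangle=0$. The Weyl vertex algebra $M$ embeds in the lattice-type vertex algebra $\Pi=M_{\xi,\eta}(1)\otimes\C[\frac12\Z(\xi+\eta)]$ by $\beta=e^{\xi+\eta}$, $\gamma=-\xi(-1)e^{-\xi-\eta}$ \cite{FMS}. The vectors $\beta^\nu:=e^{\nu(\xi+\eta)}$, $\nu\in\frac12\Z$, generate a commutative subalgebra in which they multiply and differentiate as powers of $\beta$. Also $\gamma(z)\beta^\nu(w)\sim-\nu\beta^{\nu-1}(w)/t$. Put
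\[
S=\beta^{-1/2}b,\qquad \tQ=S_{(0)}:W\longrightarrow\Pi\otimes F .
\]

\begin{lemma}\label{screening}
$\Ker_W\tQ$ is a vertex subalgebra of $W$ which contains $V$ and does not contain $c$.
\end{lemma}

\begin{proof}
The kernel is a subalgebra because $\tQ$ is a derivation. We have $\tQ\beta=\tQ b=0$ and $\tQ c=\beta^{-1/2}\neq0$. Hence
\[
\tQ\,\oG^+=2\beta\,\pa(\beta^{-1/2})+(\pa\beta)\beta^{-1/2}=0 .
\]
The equality $\tQ f=0$ is the usual screening property (cf.\ \cite{Fr}). Explicitly,
\begin{align*}
f(z)S(w)\sim{}&\frac{\frac12h(z)(\beta^{-3/2}b)(w)+(\gamma b)(z)\beta^{-1/2}(w)}{t}\\
&+\frac{\frac34(\beta^{-3/2}b)(w)-\frac34\beta(z)(\beta^{-5/2}b)(w)+\frac12b(z)\beta^{-3/2}(w)}{t^2}.
\end{align*}
The first numerator vanishes at $z=w$, and we get $[f_\lambda S]=\frac12(\pa+\lambda)(\beta^{-3/2}b)$. So $S_{(0)}f=0$ by skew-symmetry. Finally, $G^+$, $\oG^+$ and $f$ generate $V$.
\end{proof}

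\section{Simplicity of $V$ and irreducible $V$--modules in the category $\mathcal O$}
\label{simplicity}

A nonzero vector $v$ of a $V$--module is a \emph{highest weight vector of weight $m\in\C$} if $h(0)v=mv$ and $v$ is killed by $e(0)$ and by all positive modes of $e,h,f,G^\pm,\oG^\pm$.

\begin{lemma}\label{key}
On a highest weight vector of a $V$--module, the pair $(L(0),h(0))$ has eigenvalues $(0,0)$ or $(-\frac12,-1)$.
\end{lemma}

\begin{proof}
Let $v$ have weight $m$. By (\ref{casimir}), $L(0)v=\frac{m(m+2)}2v$, so we must show that $m\in\{0,-1\}$. Put $u=G^+(-\frac12)v$. By (\ref{JG}),
\[
[x(n),G^+(-\tfrac12)]=(x(0)G^+)(n-\tfrac12)\qquad(x\in sl_2).
\]
Hence $u$ is affine primary, $e(0)u=0$ and $h(0)u=(m+1)u$. If $u\ne0$, then (\ref{casimir}) applied to $u$ gives
\[
\tfrac{(m+1)(m+3)}2=\tfrac{m(m+2)}2+\tfrac12,\qquad\text{that is,}\quad m=-1 .
\]
If $u=0$, then (\ref{GG}) gives
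\[
0=[G^+(-\tfrac12),\oG^-(\tfrac12)]\,v=\big(L(0)-\tfrac12h(0)\big)v=\tfrac{m(m+1)}2\,v .\qedhere
\]
\end{proof}

\begin{theorem}\label{submodules}
The only $V$--submodules of $W$ are $0$, $V$ and $W$. Consequently $V$ is simple, and
\[
L^{N=4}_{-9}\cong V=W^{int}=\Ker_W\tQ .
\]
\end{theorem}

\begin{proof}
Let $N'\subsetneq N$ be submodules of $W$. Both are graded by $L(0)$ and $h(0)$. The lowest $L(0)$--eigenspace of $N/N'$ is killed by all positive modes. Since $e(0)=\pa/\pa\gamma$ is locally nilpotent, this eigenspace contains a highest weight vector. Lift it to a joint eigenvector in $N$. Lemmas \ref{key} and \ref{weights} show that
\begin{equation}\label{star}
\text{one of the vectors $\vac$, $c$ lies in $N$ but not in $N'$.}
\end{equation}

Now let $N$ be any nonzero submodule. By (\ref{star}) it contains $\vac$ or $c$. Since $G^+(-\frac12)c=\vac$, it contains $\vac$ in both cases, so $V\subset N$. If $N\ne V$, then (\ref{star}) for $V\subsetneq N$ gives $c\in N$. Then $N$ contains both $\vac$ and $c$, and (\ref{star}) excludes $N\subsetneq W$. This proves the first assertion.

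Ideals of $V$ are submodules of $W$. So $V$ is a simple quotient of $V^{N=4}_{-9}$, and $V\cong L^{N=4}_{-9}$.

The space $W^{int}$ is a subalgebra, because $sl_2$ acts by derivations. It contains $V$, whose weight spaces are finite-dimensional. It does not contain $c$, because $e(0)c=0$ and $h(0)c=-c$. So $W^{int}$ is a proper nonzero $V$--submodule of $W$. The same holds for $\Ker_W\tQ$ by Lemma \ref{screening}. Therefore both are equal to $V$.
\end{proof}

\begin{corollary}
The $V$--module $W$ is indecomposable. Up to isomorphism and change of parity, $V$ and $W/V$ are the only irreducible $V$--modules in the category $\mathcal O$.
\end{corollary}

\begin{proof}
By Theorem \ref{submodules}, $W$ is indecomposable and $V$, $W/V$ are irreducible. Their highest weight vectors are $\vac$ and $c+V$. An irreducible module in $\mathcal O$ is determined by the eigenvalues of $(L(0),h(0))$ on its highest weight vector, and Lemma \ref{key} allows only these two.
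\end{proof}

\begin{remark}
Lemma \ref{key} uses only the $N=4$ relations and the equality $L=\omega$. So it holds for modules over the quotient of $V^{N=4}_{-9}$ by the ideal generated by $L-\omega$. The lowest component of a nonzero ideal of this quotient is finite-dimensional, so it contains a highest weight vector. Its conformal weight is non-negative, hence $0$, and the ideal contains $\vac$. Thus $L-\omega$ generates the maximal ideal of $V^{N=4}_{-9}$.
\end{remark}

\section{Realization of $\LA$}
\label{A2}

Let $F_{-1}=\bigoplus_{j\in\Z}M_\varphi(1)e^{j\varphi}$ be the lattice vertex superalgebra with $\langle\varphi,\varphi\rangle=-1$. We write $\varphi$ also for $\varphi(-1)\vac$, and choose the cocycle so that
\begin{equation}\label{lattice}
Y(e^{\pm\varphi},z)e^{j\varphi}=(-1)^jz^{\mp j}\big(1\pm z\varphi(-1)+\cdots\big)e^{(j\pm1)\varphi}.
\end{equation}
The omitted terms have positive degree in the $\varphi(-n)$, $n>0$. Let $V=\bigoplus_jV^{(j)}$ be the gradation by $\delta(0)$. Consider the subalgebra
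\[
R=\bigoplus_{j\in\Z}V^{(j)}\otimes M_\varphi(1)e^{j\varphi}\ \subset\ V\otimes F_{-1}.
\]
Following \cite{A}, let $\mathcal A\subset R$ be the subalgebra generated by
\begin{align*}
e_{\alpha_1}&=\tfrac1{\sqrt2}\,G^+\otimes e^{\varphi}, &
f_{\alpha_1}&=\tfrac1{\sqrt2}\,\oG^-\otimes e^{-\varphi}, &
h_{\alpha_1}&=\tfrac12(h-3\varphi), & e_\theta&=e,\\
e_{\alpha_2}&=\tfrac1{\sqrt2}\,\oG^+\otimes e^{-\varphi}, &
f_{\alpha_2}&=\tfrac1{\sqrt2}\,G^-\otimes e^{\varphi}, &
h_{\alpha_2}&=\tfrac12(h+3\varphi), & f_\theta&=f.
\end{align*}

\begin{lemma}\label{sl3}
These vectors satisfy the relations of $\widehat{sl_3}$ at level $-\frac32$.
\end{lemma}

\begin{proof}
Match $e_{\alpha_1},e_{\alpha_2},e_\theta$ with the matrix units $E_{12},E_{23},E_{13}$, and $f_{\alpha_1},f_{\alpha_2},f_\theta$ with their transposes. Match $h$ with $E_{11}-E_{33}$ and $\varphi$ with $\frac13(2E_{22}-E_{11}-E_{33})$. We must check that $[x_\lambda y]=[x,y]-\frac32\lambda\operatorname{tr}(xy)$.

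If $x$ is one of $e,h,f,\varphi$, this follows from the $\widehat{sl_2}$--relations, (\ref{JG}), $[\varphi_\lambda\varphi]=-\lambda$ and $[\varphi_\lambda e^{\pm\varphi}]=\mp e^{\pm\varphi}$. Two generators containing the same exponential have zero bracket, because (\ref{regular}) cancels the simple pole in (\ref{lattice}). For opposite exponentials, the sign in (\ref{lattice}) cancels the sign from the tensor product of superalgebras:
\[
Y(G^\epsilon\otimes e^\varphi,z)(\oG^{\epsilon'}\otimes e^{-\varphi})
=Y(G^\epsilon,z)\oG^{\epsilon'}\otimes\big(z\vac+z^2\varphi+O(z^3)\big).
\]
So (\ref{GG}) gives the remaining four brackets:
\begin{gather*}
[e_{\alpha_1}{}_\lambda e_{\alpha_2}]=e_\theta,\qquad
[f_{\alpha_2}{}_\lambda f_{\alpha_1}]=f_\theta,\\
[e_{\alpha_1}{}_\lambda f_{\alpha_1}]=h_{\alpha_1}-\tfrac32\lambda,\qquad
[f_{\alpha_2}{}_\lambda e_{\alpha_2}]=-h_{\alpha_2}-\tfrac32\lambda .\qedhere
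\end{gather*}
\end{proof}

Let $\mu\in\mathbb R$, and let $U$ be a $V$--module twisted by $e^{2\pi i\mu\delta(0)}$. Our convention is that the fields of $V^{(l)}$ involve powers of $z$ in $l\mu+\Z$. Assume that $U=\bigoplus_{j\in\Z}U^{(j)}$ as a superspace, and that the modes of $V^{(l)}$ map $U^{(j)}$ to $U^{(j+l)}$. On the twisted $F_{-1}$--module $F_{-1}^\mu=\bigoplus_{\nu\in\mu+\Z}M_\varphi(1)e^{\nu\varphi}$, formula (\ref{lattice}) holds with $\nu$ in place of $j$, up to a nonzero scalar. The two twists cancel on $R$. So $U\otimes F_{-1}^\mu$ is the direct sum of the untwisted $R$--modules
\[
\mathcal L_s(U)=\bigoplus_{j\in\Z}U^{(j)}\otimes M_\varphi(1)e^{(j-s+\mu)\varphi}\qquad(s\in\Z).
\]

\begin{proposition}\label{functor}
If $U$ is irreducible, then $\mathcal L_s(U)$ is an irreducible $\mathcal A$--module.
\end{proposition}

\begin{proof}
Since $V^{(l)}$ has the parity of $l$, the sum of the components of $U^{(j)}$ of parity $j$ is a submodule. Hence each $U^{(j)}$ is purely even or purely odd.

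Let $P\ne0$ be an $\mathcal A$--submodule. It is stable under all $\varphi(n)$. The Fock modules are pairwise non-isomorphic and irreducible, with only scalar endomorphisms. Therefore
\[
P=\bigoplus_jN^{(j)}\otimes M_\varphi(1)e^{(j-s+\mu)\varphi}
\]
for some subspaces $N^{(j)}\subset U^{(j)}$. Take $u\in N^{(j)}$ and put $\nu=j-s+\mu$. All coefficients of $Y(G^\pm\otimes e^\varphi,z)(u\otimes e^{\nu\varphi})$ lie in $P$. By (\ref{lattice}), the component of this series in $U\otimes e^{(\nu+1)\varphi}$ is a nonzero multiple of $z^{-\nu}Y(G^\pm,z)u\otimes e^{(\nu+1)\varphi}$. So all modes of $G^\pm$ map $N^{(j)}$ to $N^{(j+1)}$. In the same way, all modes of $\oG^\pm$ map $N^{(j)}$ to $N^{(j-1)}$. These four fields generate $V$, so $\bigoplus_jN^{(j)}$ is a nonzero submodule of $U$. Hence it equals $U$, and $P=\mathcal L_s(U)$.
\end{proof}

Let $\pi_s$ be the spectral flow automorphism of $\widehat{sl_3}$ which adds $s$ to the mode indices of $e_{\alpha_1},f_{\alpha_2}$ and subtracts $s$ from those of $e_{\alpha_2},f_{\alpha_1}$. For a module $N$, let $\pi_s(N)$ be the same space with $x$ acting as $\pi_s^{-1}(x)$.

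\begin{theorem}
We have $\mathcal A=R\cong\LA$. For irreducible $U$, every $\mathcal L_s(U)$ is an irreducible $\LA$--module. Moreover,
\[
V\otimes F_{-1}\cong\bigoplus_{s\in\Z}\pi_s\big(\LA\big)
\]
is a simple current extension of $\LA$.
\end{theorem}

\begin{proof}
By Theorem \ref{submodules} and Proposition \ref{functor}, $R=\mathcal L_0(V)$ is an irreducible $\mathcal A$--module. It contains $\mathcal A$, so $\mathcal A=R$ and $\mathcal A$ is simple. Lemma \ref{sl3} identifies it with $\LA$. The second assertion is then Proposition \ref{functor}.

Define a linear automorphism of $V\otimes F_{-1}$ by
\[
\sigma(u\otimes p\,e^{j\varphi})=(-1)^ju\otimes p\,e^{(j+1)\varphi}\qquad(u\in V,\ p\in M_\varphi(1)).
\]
It commutes with $\varphi(n)$ for $n\ne0$, so (\ref{lattice}) gives $Y(e^{\pm\varphi},z)\sigma=z^{\mp1}\sigma Y(e^{\pm\varphi},z)$. Hence $\mathcal L_{-s}(V)=\sigma^sR\cong\pi_s(R)$. This is the twist of the adjoint module by Li's operator $\Delta(s\varphi,z)$. By \cite{Li}, the $\Delta$--twist of a simple vertex operator algebra by a primary Heisenberg vector of weight one, whose zero mode is semisimple with integral eigenvalues, is a simple current.
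\end{proof}

\end{document}
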